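\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\h{\mathbb{H}}
\def\hr{\mathbb{H}^2\times\mathbb{R}}
\def\D{\mathbb{D}}
\def\P{\mathcal{P}}
\def\X{\mathcal{X}}
\def\II{\mathrm{II}}
\def\e{\varepsilon}

\title[Finite total curvature and prescribed asymptotic boundary]{Minimal surfaces in $\mathbb{H}^2\times\mathbb{R}$ with finite total curvature and prescribed asymptotic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the asymptotic Plateau problem for embedded minimal surfaces of finite total curvature in $\hr$, with no assumption of convexity, symmetry or topological type. To a generic collection of disjoint polygons at infinity with zero total flux we attach a sequence of integers, computed from the lengths of the non-crossing matchings of the vertices. If one of these integers is non-zero, the polygons bound a properly embedded minimal surface of finite total curvature. For convex polygons this is the Jenkins--Serrin condition, and it is also necessary for hexagons and for collections of vertical planes. As applications we obtain embedded one-ended tori with total curvature $-8\pi$, which is optimal for positive genus, embedded annuli with two Scherk-type ends, and embedded disks realizing all four generic asymptotic configurations of total curvature $-6\pi$.
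\end{abstract}

\maketitle

\section{Introduction}

A complete embedded minimal surface of finite total curvature in $\R^3$ has little freedom at infinity, since its ends are parallel planes or half-catenoids. In $\hr$ there are many more possibilities. By the work of Hauswirth and Rosenberg~\cite{HR}, Hauswirth, Nelli, Sa Earp and Toubiana~\cite{HNST}, and Hauswirth, Menezes and Rodr\'iguez~\cite{HMR}, each end is asymptotic to an admissible polygon at infinity. This is a closed curve that alternates between geodesics of $\h^2\times\{+\infty\}$ and of $\h^2\times\{-\infty\}$, joined by vertical lines. The converse question is which polygons occur.

For a single convex polygon the answer is known. The surface must be a vertical graph~\cite{HMR}, and Collin and Rosenberg~\cite{CR} proved that it exists exactly under the conditions of Jenkins and Serrin~\cite{JS,NR}. Other examples have been found one family at a time, by conjugation~\cite{Pyo,MoR,CM}, reflection~\cite{PR} or gluing~\cite{MMR}. Curves at infinity that contain horizontal geodesics were studied by Kloeckner and Mazzeo~\cite{KM} and by Coskunuzer~\cite{Cos}, whose existence theorem concerns area-minimizing surfaces. Recently, Castro-Infantes and Rodr\'iguez~\cite{CIR} listed the polygons that could bound an embedded surface of total curvature $-4\pi$ or $-6\pi$, and realized some of them by surfaces not known to be embedded.

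In this paper we prove a Jenkins--Serrin theorem for surfaces that are not graphs. Fix distinct, cyclically ordered points $p_1,\dots,p_{2n}\in\partial_\infty\h^2=\mathbb S^1$. A \emph{matching} is a union of $n$ disjoint geodesics joining these points in pairs; we write $ik$ for the geodesic from $p_i$ to $p_k$. The \emph{length} of a matching $C$ is
\[
L(C)=2\sum_{ik\subset C}\log|p_i-p_k|.
\]
Up to a constant independent of $C$, this is its length outside fixed small horodisks at the vertices. For matchings $A,B$ let
\[
\P(A,B)=(A\times\{+\infty\})\cup(B\times\{-\infty\})\cup\bigcup_i(\{p_i\}\times\R).
\]
This is a union of $r(A,B)$ disjoint admissible polygons, and we set $d(A,B)=n-r(A,B)$. The asymptotic boundary of every embedded minimal surface of finite total curvature with distinct vertices has this form, and the flux formula forces $L(A)=L(B)$.

Assume $L(A)=L(B)$ and let $S=\{C:L(C)<L(A)\}$. A \emph{path} is a sequence $A,C_1,\dots,C_k,B$ with $k\geq0$, $C_i\in S$ and $C_i\neq C_{i+1}$. Its \emph{size} is the sum of the values of $d$ on consecutive terms. We define
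\[
N_\ell(A,B)=\sum_{\text{paths of size }\ell}(-1)^k .
\]

\begin{teo}\label{Th:1}
Let $L(A)=L(B)$ and $\ell\geq1$. Suppose that no matching $C\neq A,B$ with $d(A,C)+d(C,B)\leq\ell$ has this same length. If $N_\ell(A,B)\neq0$, then $\P(A,B)$ is the asymptotic boundary of a non-flat, properly embedded minimal surface $M\subset\hr$ with $-2\pi\ell\leq\int_MK<0$.
\end{teo}

If $\P(A,B)$ is connected, then $M$ has one end and genus at most $(\ell-n+1)/2$. Otherwise $M$ may be disconnected. In three basic situations the criterion solves the problem.

\begin{teo}\label{Th:2}
Suppose that $L(A)=L(B)$ and that no other matching has this length. In each of the following cases, $\P(A,B)$ bounds a non-flat, properly embedded minimal surface of finite total curvature if and only if $N_\ell(A,B)\neq0$ for some $\ell\geq1$.
\begin{enumerate}
\item $\P(A,B)$ is a convex polygon and $n\ge2$. The condition means that no matching is shorter than $A$.
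\item $A=B$, so that the ends are $n$ prescribed vertical planes. The condition means that some matching is shorter than $A$.
\item $\P(A,B)$ is a non-convex hexagon. The condition means that $\{12,34,56\}$ and $\{23,45,61\}$ are both shorter than $A$, and the surface can then be chosen to be a disk.
\end{enumerate}
\end{teo}

Case (1) is the known theorem~\cite{CR,HMR}. Case (3) answers, for hexagons with distinct vertices, the existence question in~\cite[Remark 4.4]{CIR}. We do not claim that the criterion is necessary in general, and we do not treat coincident vertices.

By~\cite{CIR}, an embedded surface of positive genus has total curvature at most $-8\pi$. We show that this bound is attained, by an embedded counterpart of the Chen--Gackstatter torus of $\R^3$.

\begin{teo}\label{Th:3}
There is a one-parameter family of properly embedded minimal surfaces in $\hr$ with genus one, one end and total curvature $-8\pi$. Each has the same asymptotic boundary as a twisted-Scherk disk. There is also a one-parameter family of properly embedded minimal annuli with two Scherk-type ends and total curvature $-8\pi$.
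\end{teo}

\begin{teo}\label{Th:4}
Each of the four generic configurations in~\cite[Theorem 4.6]{CIR} is realized by a properly embedded minimal disk with total curvature $-6\pi$.
\end{teo}

Our main tool is the degree theory of White~\cite{W1} and Hoffman and White~\cite{HW}, which detects unstable surfaces as well as stable ones. In a tall compact cylinder it says that the signed counts of embedded minimal surfaces form the matrix $Z=(q^{d(C,C')})$, where $q$ records the topology. Up to normalization, $Z$ is the meander matrix of~\cite{DGG}. As the cylinder is stretched, the surfaces break as trajectories do in Morse theory, and the flux turns this breaking into a block triangular factorization of $Z$. The numbers $N_\ell$ are the coefficients of a Schur complement, which can be non-zero only if complete surfaces exist. To control the breaking we use Ilmanen's metric $e^{\e t}g$ from~\cite{Ilm}. Alternating sums like $N_\ell$ also appear in Leinster's magnitude of a graph~\cite{Lei}.

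Section~\ref{sec:pre} collects the results we quote. Section~\ref{sec:cyl} establishes compactness in a solid cylinder, and Section~\ref{sec:count} proves the factorization. Theorems~\ref{Th:1} and~\ref{Th:2} are proved in Section~\ref{sec:main}, and Theorems~\ref{Th:3} and~\ref{Th:4} in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

Let $g$ be the product metric, $(\rho,\theta)$ geodesic polar coordinates in $\h^2$, and $t$ the height. We write $\Sigma-s$ for the vertical translate of a surface $\Sigma$ by $-s$, $\II$ for its second fundamental form, and $\nu$ for the vertical component of its unit normal. The Gauss equation reads $K=\det\II-\nu^2$. We denote by $\sigma$ the rotation by $\pi$ about the axis $\{\rho=0\}$.

\begin{teo}[\cite{HR,HNST,HMR}; see {\cite[Section 2]{CIR}}]\label{th:ftc}
A complete connected minimal surface $M\subset\hr$ of finite total curvature is proper and has finite topology. Each end is asymptotic to an admissible polygon. Outside a compact set, the end is covered by finitely many horizontal graphs over the vertical planes of the polygon, and these graphs converge to zero. If the polygons contain $n$ upper geodesics in all, counted with multiplicity, then $\int_MK=2\pi(\chi(M)-n)$. The upper and the lower geodesics have the same total truncated length.
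\end{teo}

\begin{defi}
A properly embedded, possibly disconnected, minimal surface $M$ of finite total curvature \emph{spans} $(A,B)$ if it has exactly one end asymptotic, with multiplicity one, to each component of $\P(A,B)$, and no other ends. Its \emph{weight} is $\ell(M)=n-\chi(M)=-\frac1{2\pi}\int_MK$.
\end{defi}

By the maximum principle with vertical planes, each component of $M$ projects into the convex hull of its ideal vertices. In particular, a component whose only end is planar is a vertical plane, and $M\subset\Omega\times\R$, where $\Omega$ is the convex hull of all the $p_i$. Since $M$ is orientable and has $r(A,B)$ ends,
\begin{equation}\label{eq:weight}
\ell(M)\geq d(A,B),\qquad \ell(M)\equiv d(A,B)\pmod 2 .
\end{equation}
These facts are topological, and equality holds precisely for unions of disks. Weights add when two abstract surfaces are stacked along the $n$ arcs of a common matching. Stacking unions of disks shows that $d$ is a metric.

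Let $Z=(q^{d(C,C')})$, a matrix over $\mathbb Z[[q]]$ congruent to the identity modulo $q$. Subscripts denote submatrices. The expansion $Z_{SS}^{-1}=\sum_j(-1)^j(Z_{SS}-I)^j$ gives
\begin{equation}\label{eq:schur}
\sum_{\ell\geq0}N_\ell(A,B)\,q^\ell=Z_{AB}-Z_{AS}Z_{SS}^{-1}Z_{SB}.
\end{equation}

\begin{teo}[{\cite{W1}, \cite[Theorem 2.1 and Section 3]{HW}}]\label{th:degree}
Let $W$ be a compact Riemannian $3$-ball with smooth, strictly mean convex boundary, containing no closed minimal surface. Let $\Sigma_0$ be a compact, possibly disconnected, surface and let $\Gamma\subset\partial W$ be a smooth embedded curve diffeomorphic to $\partial\Sigma_0$. Suppose that no embedded minimal surface $\Sigma\cong\Sigma_0$ with boundary $\Gamma$ has a non-zero Jacobi field vanishing on $\Gamma$. Then the sum of $(-1)^{\operatorname{ind}\Sigma}$ over these surfaces is $1$ if $\Sigma_0$ is a union of disks, and $0$ otherwise.
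\end{teo}

\begin{teo}[\cite{W3}]\label{th:compact}
Let $\Sigma_j$ be properly embedded surfaces in an open $3$-manifold, minimal for a smoothly convergent sequence of metrics, with locally bounded area and genus. Then a subsequence converges to a smooth, properly embedded minimal surface with multiplicities. The convergence is smooth away from a discrete set, and smooth everywhere along components of multiplicity one.
\end{teo}

\section{Minimal surfaces and translators in a solid cylinder}\label{sec:cyl}

In this section and the next we fix a disk $\D=\{\rho\leq R\}$ and distinct points $x_1,\dots,x_{2n}\in\partial\D$. Matchings are now unions of disjoint geodesic chords joining the $x_i$, and $L$ is their actual length.

Choose a continuous radial function $\psi$ on $\D$ that vanishes on $\partial\D$, is smooth with negative definite Hessian in the interior, and is such that $\{t\leq\psi\}\subset\D\times\R$ has smooth boundary. A \emph{cap} is a function $\psi+\varphi$ with negative definite Hessian, where $\varphi\in C_c^\infty(\operatorname{int}\D)$ is $C^2$-small. A \emph{region} is a set
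\[
W=\{(x,t)\in\D\times\R:\ b-\psi^-(x)\leq t\leq a+\psi^+(x)\},\qquad -\infty\leq b<a\leq+\infty,
\]
where $\psi^\pm$ are caps. The mean curvature of $\partial W$ has a uniform positive lower bound $h_0$. We put $\kappa=1/(4\sinh R)$ and always assume $|\e|\leq\min\{1/4,\kappa,h_0/2\}$. Then $\partial W$ is strictly mean convex for $e^{\e t}g$. The minimal surfaces of this metric are the translators
\begin{equation}\label{eq:transl}
\vec H=\e\,\partial_t^\perp .
\end{equation}
This equation is invariant under vertical translations, and vertical planes solve it.

\begin{defi}
An \emph{$\e$-piece from $A$ to $B$} in $W$ is a smooth, properly embedded solution $\Sigma\subset W$ of~\eqref{eq:transl} with the following properties.
\begin{itemize}
\item Its boundary consists of the vertical segments of $W$ over the $x_i$, the arcs of the upper cap over $A$ if $a<\infty$, and the arcs of the lower cap over $B$ if $b>-\infty$.
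\item If $a=\infty$, then $\Sigma-s\to A\times\R$ smoothly and with multiplicity one as $s\to\infty$. The same holds with $B$, as $s\to-\infty$, if $b=-\infty$.
\end{itemize}
Its \emph{weight} is $n-\chi(\Sigma)$. It is \emph{flat} if $\nu\equiv0$, that is, if $A=B$ and $\Sigma=(A\times\R)\cap W$.
\end{defi}

\begin{lem}\label{l:basic}
Let $\Sigma$ be an $\e$-piece from $A$ to $B$ of weight $\ell$.
\begin{enumerate}
\item The area of $\Sigma$ in any slab of height one is bounded by a constant independent of $\Sigma$. No properly embedded solution of~\eqref{eq:transl} in $\D\times\R$ with such an area bound has empty boundary.
\item $\int_\Sigma(|\II|^2+\nu^2)\leq4\pi\ell$. If $\e=0$ and $W=\D\times\R$, then $\int_\Sigma K=-2\pi\ell$.
\item If $W=\D\times\R$, then $L(A)-L(B)=\e\int_\Sigma\nu^2$.
\item If $\e=0$, $a<\infty$ and $b=-\infty$, then $L(B)\leq L(A)$, with equality only if $\Sigma$ is flat.
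\end{enumerate}
\end{lem}

\begin{proof}
The field $X=\nabla\cosh\rho$ satisfies $\operatorname{div}_\Sigma X=(1+\nu^2)\cosh\rho\geq1$ and $|X|\leq\sinh R$. Apply the first variation formula to $\zeta X$, where $\zeta=e^{-\kappa|t-s|}$. Since $(\kappa+|\e|)\sinh R\leq1/2$, we get $\int_\Sigma\zeta\leq2\sinh R\int_{\partial\Sigma}\zeta$. This proves (1).

For (2), truncate the non-compact ends by horizontal slices and use the Gauss--Bonnet formula. An arc on a cap is a convex curve in a flat, totally geodesic plane, and it turns by $\pi$. An arc in a slice contributes, together with its two corners, an amount tending to $\pi$. Hence $-\int K\leq2\pi\ell$, with equality if there are no caps. Now use $-K=\frac12|\II|^2+(1-\frac{\e^2}2)\nu^2$.

Item (3) follows by integrating $\Delta t=\e\nu^2$. In (4), the same integration shows that $L(B)$ is the vertical flux through the arcs of the cap. The conormal is orthogonal to these arcs, so the flux is at most the length $L(A)$ of their projection. If equality holds, then $\Sigma$ is tangent to $A\times\R$ along them. By (1), every component of $\Sigma$ contains one of the arcs, so $\Sigma$ is flat by unique continuation.
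\end{proof}

In particular, pieces satisfy~\eqref{eq:weight}, and those of weight zero are flat.

\begin{lem}\label{l:compact}
Let $\Sigma_j$ be $\e_j$-pieces of bounded weight in regions $W_j$. Suppose that $\e_j\to\e$ and that $W_j$ converges smoothly on compact sets to a region $W$. Then a subsequence converges to an $\e$-piece in $W$, smoothly on compact sets up to the boundary and with multiplicity one.
\end{lem}

\begin{proof}
Area and genus are locally bounded. After passing to a subsequence, $\partial\Sigma_j$ converges to a curve $\Gamma$ and $\Sigma_j$ converges to an integral varifold $V$. Theorem~\ref{th:compact} applies in the interior of $W$.

At the boundary we use White's wedge argument~\cite{W4}. Small $C^2$ deformations of $\partial W_j$ remain strictly mean convex. Pushing $\partial W_j$ inwards near a point $y\in\partial W\setminus\Gamma$, we see from the maximum principle that $y$ is not in the support of $V$. If $y\in\Gamma$, we use deformations that fix $\partial\Sigma_j$ and tilt the tangent plane along it, in either direction. By the interior and boundary maximum principles, $\Sigma_j$ stays in the deformed regions. So every tangent cone of $V$ at $y$ lies in a wedge of angle less than $\pi$ with edge $T_y\Gamma$.

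Such a cone is a finite union of half-planes~\cite[Section 5]{All}. Their number, with multiplicity, is odd, because the mod $2$ boundary passes to the limit~\cite{W2}. Let $\eta_1,\dots,\eta_{2k+1}$ be their unit conormals in angular order. The singular part of the first variation of $V$ is bounded by arclength on $\Gamma$, so $|\sum\eta_i|\leq1$. On the other hand, the wedge condition gives $\langle\eta_i+\eta_{2k+2-i},\eta_{k+1}\rangle>0$ for $i\leq k$. Thus $k=0$. Allard's boundary regularity theorem~\cite{All} now gives smooth convergence with multiplicity one near $\Gamma$. Every component of the limit reaches $\Gamma$, by Lemma~\ref{l:basic}(1). Hence the convergence is smooth with multiplicity one everywhere.

Suppose that $W$ is unbounded above. The same argument applies to the translates $\Sigma-s$ of the limit $\Sigma$ as $s\to\infty$. Since $\int_\Sigma\nu^2<\infty$, their limits have $\nu=0$, so they have the form $C\times\R$. There are finitely many matchings, so by continuity in $s$ the matching $C$ does not depend on the subsequence. A lower end is treated in the same way.
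\end{proof}

\begin{lem}\label{l:nobreak}
Given $\ell_0$, the following holds for every sufficiently small $\e\neq0$. For each $\delta>0$ there is $\Lambda$ such that the part $\{b+\Lambda<t<a-\Lambda\}$ of any $\e$-piece of weight at most $\ell_0$ is a graph of $C^3$-norm less than $\delta$ over the corresponding part of a single $C\times\R$.
\end{lem}

\begin{proof}
Take $4\pi\ell_0|\e|$ smaller than every non-zero difference of lengths of matchings. Consider a limit of translates of such pieces in which both caps go to infinity. It is an $\e$-piece with $\int\nu^2\leq4\pi\ell_0$. Both sides of the identity in Lemma~\ref{l:basic}(3) must then vanish, so the limit is flat. This gives the conclusion in each slab of height one, and the matching is independent of the slab by continuity.
\end{proof}

A \emph{chain} from $A$ to $B$ is a sequence of non-flat $0$-pieces $\Sigma^1,\dots,\Sigma^k$ in $\D\times\R$, where $\Sigma^i$ goes from $C_{i-1}$ to $C_i$, $C_0=A$ and $C_k=B$. We allow $k=0$. The weight of the chain is the sum of the weights. By Lemma~\ref{l:basic}(3), all the $C_i$ have the same length.

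\begin{lem}\label{l:split}
Let $\Sigma_j$ be $\e_j$-pieces from $A$ to $B$ of weight $\ell$ in $\{t\leq\psi+\varphi_j\}$, where $\e_j\to0$ and $\varphi_j\to0$ smoothly. Then $L(B)\leq L(A)$. If equality holds, there is a chain of weight $\ell$ from $A$ to $B$ whose members are limits of vertical translates of the $\Sigma_j$.
\end{lem}

\begin{proof}
A subsequence converges to a $0$-piece $\Sigma^0$ from $A$ to some $C_0$. Passing to further subsequences, choose a maximal family of heights $0=s_j^0>s_j^1>\dots>s_j^k$, with gaps tending to infinity, such that $\Sigma_j-s_j^i$ converges to a non-flat piece $\Sigma^i$ for each $i\geq1$. The family is finite, because each such limit has $\int(|\II|^2+\nu^2)\geq-\int K\geq2\pi$.

By maximality, at heights far from all the $s_j^i$ the surface $\Sigma_j$ is close to some $C\times\R$, and $C$ is locally constant. So for large $j$ the surface consists of slight perturbations of large compact parts of the $\Sigma^i$, each continued downwards by $n$ strips. It follows that $\Sigma^1,\dots,\Sigma^k$ is a chain from $C_0$ to $B$, and that the weights of $\Sigma^0,\dots,\Sigma^k$ add up to $\ell$. Now apply Lemma~\ref{l:basic}(4) to $\Sigma^0$.
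\end{proof}

\section{Counting embedded surfaces}\label{sec:count}

Fix $\ell_0$, and fix $\e\neq0$ such that Lemma~\ref{l:nobreak} holds for $\pm\e$. The Jacobi operator of an $\e$-piece is
\[
Ju=\Delta u+\e\langle\nabla t,\nabla u\rangle-u+Vu,\qquad V=|\II|^2+\nu^2 .
\]
It is symmetric for the measure $e^{\e t}dA$, and $V\to0$ at infinity. The functions $e^{\pm t/2}$ are supersolutions where $V\leq1/2$. Hence a Jacobi field with zero boundary values that is bounded, or square integrable for this measure, decays like $e^{-|t|/2}$. We call the piece \emph{non-degenerate} if the only such field is zero. Under the substitution $v=e^{\e t/2}u$, the index form becomes
\begin{equation}\label{eq:Q}
Q(v)=\int_\Sigma|\nabla v|^2+\Big(1-V+\frac{\e^2}4(1+\nu^2)\Big)v^2 ,
\end{equation}
so the index is finite.

Let $\X_{\e,\varphi}(A,C;m)$ be the set of $\e$-pieces from $A$ to $C$ of weight $m$ in $\{t\leq\psi+\varphi\}$, with the topology of uniform $C^2$ convergence.

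\begin{lem}\label{l:generic}
There are a finite-dimensional space $E\subset C_c^\infty(\operatorname{int}\D)$ and a ball $E_0\subset E$ centered at $0$, both $\sigma$-invariant, with the following property. For all $A,C$ and $m\leq\ell_0$, the space $\X=\bigsqcup_{\varphi\in E_0}\X_{\e,\varphi}(A,C;m)$ is a smooth manifold of dimension $\dim E$. The projection $\X\to E_0$ is smooth and proper, and its regular points are the non-degenerate pieces.
\end{lem}

\begin{proof}
For any finite-dimensional $E$ and small $E_0$, the projection is proper by Lemmas~\ref{l:compact} and~\ref{l:nobreak}.

Let $\Sigma\in\X_{\e,0}(A,C;m)$. Let $\mathcal C^k$ be the space of $C^{k,\mu}$ functions on $\Sigma$ whose norm on $\{t<-s\}$ tends to zero as $s\to\infty$, with zero boundary values if $k=2$. Choose a cutoff $\zeta(t)$ equal to $1$ for $t\geq-1$ and to $0$ for $t\leq-2$. Pieces near $\Sigma$ are images of normal graphs of functions $u\in\mathcal C^2$ under the maps $(x,t)\mapsto(x,t+\zeta(t)\varphi(x))$. In these terms~\eqref{eq:transl} is a smooth equation with values in $\mathcal C^0$, and its linearization is $(u,\varphi)\mapsto J(u+\zeta\varphi\nu)$.

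The operator $J-V:\mathcal C^2\to\mathcal C^0$ is an isomorphism, by the maximum principle and the Schauder estimates. Multiplication by $V$ is compact. So $J$ is Fredholm of index zero, and by symmetry its range is the annihilator of its kernel. For $w\in\ker J$,
\[
\int_\Sigma w\,J(\zeta\varphi\nu)\,e^{\e t}=-\int_{\partial\Sigma}\varphi\,\nu\,\partial_\eta w\,e^{\e t},
\]
where $\eta$ is the conormal. Suppose that this vanishes for all $\varphi\in C_c^\infty(\operatorname{int}\D)$. Then $\nu\,\partial_\eta w=0$ on the arcs of the cap. Each component of $\Sigma$ contains such an arc. If $\nu\not\equiv0$ on it, then $w$ has zero Cauchy data on a subarc, and so vanishes on the component. If $\nu\equiv0$ on it, then the component lies in a vertical plane. In that case $V=0$ there, and again $w=0$.

Thus finitely many functions $\varphi$ make the linearization surjective at $\Sigma$. Surjectivity is an open condition and the fibers over $0$ are compact, so a single space $E$ works for all of them. We enlarge $E$ to be $\sigma$-invariant. By properness and the implicit function theorem, a sufficiently small ball $E_0$ has the required properties.
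\end{proof}

By Sard's theorem there are arbitrarily small common regular values $\varphi$ of these projections. For such a value we define a matrix $U^\e$, indexed by matchings, by the finite sums
\[
U^\e_{AC}=\sum_{m\leq\ell_0}\ \sum_{\Sigma\in\X_{\e,\varphi}(A,C;m)}(-1)^{\operatorname{ind}\Sigma}\,q^m .
\]

\begin{lem}\label{l:parity}
Suppose that $A$ and $C$ are $\sigma$-invariant and that the coefficient of $q^m$ in $U^\e_{AC}$ is odd. Then $\X_{\e,0}(A,C;m)$ contains a $\sigma$-invariant piece.
\end{lem}

\begin{proof}
The parity of the coefficient is the mod $2$ degree of the equivariant map $\X\to E_0$. If there is no invariant piece over $0$, then $\sigma$ acts freely near the compact fiber over $0$. We can therefore perturb the map equivariantly near this fiber so that $0$ becomes a regular value. The new fiber is a union of free orbits, so the degree is even.
\end{proof}

\begin{prop}\label{p:factor}
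$Z\equiv U^{\e}\,(U^{-\e})^{\mathsf T}\pmod{q^{\ell_0+1}}$.
\end{prop}

\begin{proof}
Let $\varphi^\pm$ be the regular values that define $U^{\pm\e}$, and let
\[
W_T=\{-T-\psi-\varphi^-\leq t\leq T+\psi+\varphi^+\}.
\]
Fix $A$ and $B$. A \emph{pair} consists of a piece $\Sigma^+\in\X_{\e,\varphi^+}(A,C;m)$ and the mirror image $\Sigma^-$, under $t\mapsto-t$, of a piece in $\X_{-\e,\varphi^-}(B,C;m')$. Here $C$ is arbitrary and $m+m'\leq\ell_0$.

We claim that, for large $T$, the pairs correspond bijectively to the $\e$-pieces from $A$ to $B$ in $W_T$ of weight at most $\ell_0$. Moreover, these pieces are non-degenerate, and their weights and indices are the sums of those of $\Sigma^+$ and $\Sigma^-$.

The claim implies the proposition. Indeed, Theorem~\ref{th:degree} applies to $(W_T,e^{\e t}g)$, since the inequality in the proof of Lemma~\ref{l:basic}(1) excludes closed minimal surfaces. It shows that the signed number of pieces of weight $\ell\leq\ell_0$ is $1$ if $\ell=d(A,B)$ and $0$ otherwise.

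To prove the claim, take a pair. In $\{|t|\leq1\}$, the surfaces $\Sigma^++T$ and $\Sigma^--T$ are graphs over $C\times\R$ that tend to zero as $T\to\infty$. Joining them with a cutoff gives a surface $\Sigma_T$ of weight $m+m'$ with the right boundary. It solves~\eqref{eq:transl} up to an error that tends to zero in $C^{0,\mu}$.

The Dirichlet operators $J_T:C^{2,\mu}\to C^{0,\mu}$ of $\Sigma_T$ have uniformly bounded inverses. Otherwise the Schauder estimates give functions $u_T$ with $\max|u_T|=1$ and $J_Tu_T\to0$, along a sequence $T\to\infty$. At a maximum point of $|u_T|$ we have $|J_Tu_T|\geq1-V$. So this point stays at bounded distance from a cap. In the limit we obtain a non-zero bounded Jacobi field on $\Sigma^+$ or $\Sigma^-$ with zero boundary values, a contradiction.

By the contraction principle, there is $\delta>0$ such that for large $T$ exactly one solution of~\eqref{eq:transl} is a normal graph over $\Sigma_T$ with zero boundary values and $C^{2,\mu}$-norm at most $\delta$. Its norm tends to zero, so it is a non-degenerate piece in $W_T$. Different pairs give different pieces. Conversely, consider a sequence of pieces of weight at most $\ell_0$ with $T\to\infty$. By Lemmas~\ref{l:compact} and~\ref{l:nobreak}, a subsequence consists of normal graphs, with norms tending to zero, over the surfaces $\Sigma_T$ of some pair. This proves the bijection.

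It remains to compare the indices, using~\eqref{eq:Q}. Transplanting compactly supported functions shows that the index of the glued piece is at least $\operatorname{ind}\Sigma^++\operatorname{ind}\Sigma^-$. In the other direction, take $L^2$-orthonormal eigenfunctions of $Q$ on the glued pieces with negative eigenvalues. These eigenvalues are bounded below. The potential in~\eqref{eq:Q} is at least $1/2$ away from the caps, so the barriers $e^{\pm t/2}$ show that the eigenfunctions decay exponentially there, uniformly in $T$. A subsequence therefore converges, with no loss of $L^2$-norm, to an orthonormal family of eigenfunctions on $\Sigma^+\sqcup\Sigma^-$ with non-positive eigenvalues. By non-degeneracy these eigenvalues are negative, which gives the opposite inequality.
\end{proof}

We can now prove the version of Theorem~\ref{Th:1} with finite vertices.

\begin{prop}\label{p:finite}
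If $L(A)=L(B)$ and $N_\ell(A,B)\neq0$ for some $\ell\geq1$, then there is a chain of weight $\ell$ from $A$ to $B$. Suppose in addition that $A$ and $B$ are $\sigma$-invariant, that $N_\ell(A,B)$ is odd, and that the hypothesis on equal lengths in Theorem~\ref{Th:1} holds. Then the members of the chain can be chosen $\sigma$-invariant.
\end{prop}

\begin{proof}
Take $\ell_0=\ell$, a sequence $\e_j\downarrow0$, and regular values $\varphi_j^\pm$ tending smoothly to zero. Write $U^\pm=U^{\pm\e_j}$. After passing to a subsequence, each coefficient of each entry of $U^\pm$ is either always zero or never zero, and has constant parity. By Lemma~\ref{l:split}, $U^\pm_{CC'}=0$ if $L(C')>L(C)$. If $L(C')=L(C)$, a non-zero coefficient of $q^m$ in $U^\pm_{CC'}$ gives a chain of weight $m$ from $C$ to $C'$.

Let $S_0=\{C:L(C)=L(A)\}$. Modulo $q^{\ell+1}$, Proposition~\ref{p:factor} gives
\[
\begin{pmatrix}Z_{SS}&Z_{SS_0}\\ Z_{S_0S}&Z_{S_0S_0}\end{pmatrix}
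=\begin{pmatrix}U^+_{SS}&0\\ U^+_{S_0S}&U^+_{S_0S_0}\end{pmatrix}
\begin{pmatrix}U^-_{SS}&0\\ U^-_{S_0S}&U^-_{S_0S_0}\end{pmatrix}^{\!\mathsf T}.
\]
The blocks $U^\pm_{SS}$ are invertible because $Z_{SS}$ is. Hence
\[
Z_{S_0S_0}-Z_{S_0S}Z_{SS}^{-1}Z_{SS_0}=U^+_{S_0S_0}(U^-_{S_0S_0})^{\mathsf T}.
\]
Writing $[q^m]$ for the coefficient of $q^m$, we obtain from~\eqref{eq:schur}
\[
N_\ell(A,B)=\sum_{C\in S_0}\sum_{m=0}^{\ell}\big([q^m]U^+_{AC}\big)\big([q^{\ell-m}]U^-_{BC}\big).
\]
A non-zero term gives chains from $A$ to $C$ and from $B$ to $C$, of weights $m$ and $\ell-m$. Reflecting the second one and concatenating proves the first statement.

Under the additional hypotheses, some term has two odd factors. For this term $d(A,C)+d(C,B)\leq\ell$ by~\eqref{eq:weight}, so $C\in\{A,B\}$. Lemma~\ref{l:parity} provides invariant pieces for every $j$, and we apply Lemma~\ref{l:split} to them.
\end{proof}

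\section{Minimal surfaces with prescribed polygons at infinity}\label{sec:main}

\subsection{Existence}
We return to ideal vertices. The following statement contains Theorem~\ref{Th:1}, since one of the surfaces $M_i$ must span $(A,B)$.

\begin{teo}\label{th:chain}
Under the hypotheses of Theorem~\ref{Th:1}, there are matchings $A=C_0,C_1,\dots,C_k=B$, all in $\{A,B\}$, and non-flat surfaces $M_i$ spanning $(C_{i-1},C_i)$, such that $\sum_i\ell(M_i)=\ell$. If $A$ and $B$ are $\sigma$-invariant and $N_\ell(A,B)$ is odd, the $M_i$ can be chosen $\sigma$-invariant.
\end{teo}

\begin{proof}
We may assume $n\geq2$. Let $R_j\to\infty$ and choose points $x_i^j$ with $\rho(x_i^j)=R_j$ and $x_i^j\to p_i$. The differences of the corresponding lengths $L_j$ converge to those of $L$. If $A\neq B$, some vertex has different partners in $A$ and in $B$, and $L(A)-L(B)$ has non-zero derivative with respect to that vertex. Moving it slightly, we arrange that $L_j(A)=L_j(B)$. In the symmetric case we move its antipode as well, which doubles the derivative.

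A path of size $\ell$ only involves matchings with $d(A,C)+d(C,B)\leq\ell$. So for large $j$ the hypotheses and the number $N_\ell$ are unchanged, and Proposition~\ref{p:finite} gives a chain of weight $\ell$. After passing to a subsequence, its matchings and weights do not depend on $j$. Let $\Sigma_j$ be its member in a fixed position, going from $A'$ to $B'$ with weight $m$. We show that $\Sigma_j$ splits into complete surfaces of total weight $m$.

\emph{Step 1: area bounds.} By the maximum principle, $\Sigma_j$ projects into the convex hull $\Omega_j$ of the $x_i^j$. There is $\rho_0$ such that, for large $j$, all the chords meet $\{\rho<\rho_0\}$ and $\Omega_j\cap\{\rho\geq\rho_0\}$ consists of $2n$ spikes lying in disjoint angular sectors. Every regular level set of $t$ contains an arc that starts at $x_i^j$ and leaves its spike. So for $\rho_1\geq\rho_0$, the area of $\Sigma_j$ in $\{\rho\geq\rho_1,\ s<t<s'\}$ is at least $2n(R_j-\rho_1)(s'-s)$.

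The vertical flux of $\Sigma_j$ is $L_j(A')\leq2nR_j$. By the coarea formula, the integral of $1-\nu^2$ over $\Sigma_j\cap\{s<t<s'\}$ equals $L_j(A')(s'-s)$. Together with Lemma~\ref{l:basic}(2), this gives
\begin{equation}\label{eq:area}
\operatorname{Area}\big(\Sigma_j\cap\{\rho<\rho_1,\ s<t<s'\}\big)\leq2n\rho_1(s'-s)+4\pi m .
\end{equation}

\emph{Step 2: limits.} By Theorem~\ref{th:compact}, any sequence of vertical translates of the $\Sigma_j$ subconverges to a properly embedded minimal surface $M\subset\Omega\times\R$, possibly with multiplicities. It satisfies $\int_M(|\II|^2+\nu^2)\leq4\pi m$, so Theorem~\ref{th:ftc} applies to its components. Their ideal vertices are among the $p_i$.

Each passage of an end through a vertical line at infinity contributes at least $(\rho_1-O(1))(s'-s)$, times its multiplicity, to the limit of the area in~\eqref{eq:area}. Letting $\rho_1\to\infty$, we see that there are at most $2n$ passages, counted with multiplicity. There is at least one at each $p_i$, because of the arcs in Step 1. Hence there is exactly one at each $p_i$, and the convergence is smooth with multiplicity one. Two upper geodesics cannot cross, since $M$ is embedded~\cite[Lemma 3.1]{CIR}, and neither can two lower ones. Thus $M$ spans a pair of matchings of equal length.

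\emph{Step 3: splitting.} As in Lemma~\ref{l:split}, choose a maximal family of mutually diverging heights at which the limits $M_1,\dots,M_k$ are non-flat, ordered from top to bottom. For fixed $\rho_1$ and at heights far from these, $\Sigma_j\cap\{\rho\leq\rho_1\}$ is close to some $C\times\R$. Therefore the matchings of the $M_i$ fit together and lead from $A'$ to $B'$.

By Theorem~\ref{th:ftc} we can fix $\rho_1>\rho_0$ so large that each $M_i$, and each $C\times\R$, meets $\{\rho\geq\rho_1\}$ in $2n$ graphs that are $C^1$-close to vertical half-planes. Then for large $j$ we have
\[
n-\chi(\Sigma_j\cap\{\rho\leq\rho_1\})=\sum_i\ell(M_i).
\]
Moreover, in each spike $\Sigma_j\cap\{\rho=\rho_1\}$ is a single curve, which is a graph over the $t$-axis.

\emph{Step 4: no topology is lost in the spikes.} Let $G$ be the part of $\Sigma_j\cap\{\rho\geq\rho_1\}$ over one spike. The proper map $(\rho,t):G\to[\rho_1,R_j]\times\R$ is injective over the boundary of the strip, and also for large $|t|$. Suppose that it is not injective. Then the difference of the angles $\theta$ of two points with the same image attains a positive maximum $\vartheta$, and only at interior points.

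Rotate $G$ by $\vartheta$ about the axis. The rotated surface meets $G$ in a non-empty compact set of interior points, and any slightly larger rotation separates the two surfaces. By the maximum principle this set is open in $G$. It is thus a closed minimal surface, which is impossible. So the map is injective. By invariance of domain it is a homeomorphism onto the strip, and consequently $m=\sum_i\ell(M_i)$.

Applying these steps to every member of the chain, we obtain non-flat surfaces of total weight $\ell$ leading from $A$ to $B$. Each intermediate matching $C$ has length $L(A)$, and $d(A,C)+d(C,B)\leq\ell$ by~\eqref{eq:weight}. So $C\in\{A,B\}$. Invariance under $\sigma$ passes to the limits.
\end{proof}

The Jenkins--Serrin theorem concerns the case where $A$ and $B$ are the two shortest matchings. There is an analogue at the other extreme.

\begin{cor}
If $A\neq B$ have the same length and all other matchings are shorter, then some surface spans $(A,B)$.
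\end{cor}

\begin{proof}
The Schur complement of $Z_{SS}$ is the inverse of the $\{A,B\}$ block of $Z^{-1}$. Brannan and Collins~\cite[Theorem 4.6]{BC} proved that no entry of $Z^{-1}$ vanishes identically in $q$. So the series~\eqref{eq:schur} is non-zero.
\end{proof}

\subsection{Necessity}
The next lemma is a variant of the barrier arguments in~\cite{Cos} and~\cite[Lemma 4.3]{CIR}.

\begin{lem}\label{l:barrier}
Let $M$ span $(A,B)$. Let $F$ be a component of $\h^2\setminus A$ whose sides form the unique shortest matching of their endpoints. Then $M\cap(F\times\R)=\emptyset$.
\end{lem}

\begin{proof}
Move the endpoints of the sides slightly into the ideal boundary arcs of $F$. This gives a domain $F'\subset F$ with the same property, such that $\overline{F'}\cap\Omega$ is a compact subset of $F$.

By~\cite[Theorem 4.9]{MRR}, there is a minimal graph $u$ over $F'$ with values $+\infty$ on the sides and $0$ on the ideal arcs, provided that $2\alpha(P)<\gamma(P)$ for every inscribed polygon $P$ and small horodisks. Here $\gamma(P)$ is the truncated perimeter, and $\alpha(P)$ is the part of it lying on sides of $F'$. The inequality is automatic unless every second edge of $P$ is a side of $F'$. In that case $\gamma-2\alpha$ is the increase in length when these sides are exchanged for the other edges of $P$, and it is positive by hypothesis.

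The height is bounded above on $M\cap(F'\times\R)$, because $M-s\to A\times\R$. If this set is non-empty, then $t-u$ attains a maximum on it. By the maximum principle, $M$ then contains a translate of the graph of $u$, which contradicts $M\subset\Omega\times\R$. The lemma follows by letting $F'$ exhaust $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:2}]
By Theorem~\ref{Th:1}, it suffices to show in each case that the explicit condition makes some $N_\ell$ non-zero, and that it is necessary for existence.

(1) If $S=\emptyset$, then $N_{n-1}=1$. Conversely, a spanning surface is a Scherk graph~\cite[Theorem 7]{HMR}, so it satisfies the Jenkins--Serrin inequalities~\cite{CR}. Every other matching arises from $A$ by exchanging edges in disjoint inscribed polygons, and is therefore longer.

(2) Suppose $S\neq\emptyset$. For small $q>0$ the matrix $Z_{SS}$ is positive definite and $Z_{SA}\neq0$. So the series~\eqref{eq:schur} is not identically $1$. If $S=\emptyset$, then Lemma~\ref{l:barrier} applies to every component of $\h^2\setminus A$, and $M=A\times\R$.

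(3) After relabeling, the five matchings are
\begin{equation}\label{eq:five}
\begin{gathered}
A=\{12,36,45\},\qquad B=\{14,23,56\},\qquad D=\{16,25,34\},\\
G_0=\{12,34,56\},\qquad G_1=\{16,23,45\}.
\end{gathered}
\end{equation}
The distance from $G_0$ or $G_1$ to any of $A,B,D$ is $1$, and all other non-zero distances are $2$. If $G_0,G_1\in S$, then $N_2=1-2=-1$. The resulting surface has weight $2$, so it is a disk. If $G_0$ is longer than $A$, then Lemma~\ref{l:barrier} applies to the component between $36$ and $45$. If $G_1$ is longer, it applies to the component between $12$ and $36$. The geodesic $14$ of $B$ enters both components, so in either case no surface spans $(A,B)$.
\end{proof}

\section{New examples with low total curvature}\label{sec:ex}

\subsection{Disks with total curvature $-6\pi$}
To \emph{insert a zigzag} in a polygon is to replace one vertex by three that are consecutive both along the polygon and along the circle. This can be done in two directions.

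\begin{prop}\label{p:zigzag}
Every combinatorial type of polygon obtained from the quadrilateral by inserting zigzags is realized by a properly embedded minimal disk of finite total curvature.
\end{prop}

\begin{proof}
Call a connected polygon $\P(A,B)$ \emph{good} if $L(A)=L(B)$, no other matching has this length, and $N_{n-1}(A,B)\neq0$. By Theorem~\ref{Th:1}, a good polygon bounds a disk. The regular quadrilateral is good, so it suffices to insert zigzags while preserving goodness.

Use the half-plane model with the chosen vertex at $\infty$. Up to a constant, $L$ is given by the same formula as before, with the geodesic ending at $\infty$ omitted. Let $a\neq b$ be the partners of $\infty$ in $A$ and $B$, and put $s=(a+b)/2$. Add the two vertices $s\pm\Lambda$, with $\Lambda$ large.

Let $C$ be an old matching in which the partner of $\infty$ is $c$. Define $C^\pm$ by joining $c$ to $s\pm\Lambda$ and $\infty$ to $s\mp\Lambda$. Then
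\[
L(C^\pm)=L(C)+2\log\big(\Lambda\pm(s-c)\big),
\]
while all the other new matchings have length $4\log\Lambda+O(1)$. In particular $L(A^+)=L(B^-)\neq L(A^-)=L(B^+)$. The pairs $(A^+,B^-)$ and $(A^-,B^+)$ are the two directions of the zigzag. By symmetry we only consider the first.

For large $\Lambda$, no third matching has the length of $A^+$. The shorter matchings are the $C^\pm$ with $C\in S$, possibly together with both $A^-$ and $B^+$. On the matchings $C^\pm$ the new matrix is $Z\otimes\left(\begin{smallmatrix}1&q\\q&1\end{smallmatrix}\right)$. Let $Y=I+O(q)$ be the old Schur complement on $\{A,B\}$. Eliminating the $C^\pm$ with $C\in S$ leaves $Y\otimes\left(\begin{smallmatrix}1&q\\q&1\end{smallmatrix}\right)$, whose $(A^+,B^-)$ entry is $qY_{AB}$. If $A^-$ and $B^+$ must also be eliminated, this entry becomes $qY_{AB}(1-2+O(q))$. In both cases $N_n(A^+,B^-)=\pm N_{n-1}(A,B)\neq0$.
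\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:4}]
In the notation of~\cite[Theorem 4.6]{CIR}, the vertices $p_1,p_2,p_3$ form a zigzag in cases (1), (2) and (4), and $p_4,p_5,p_6$ form one in case (3). Removing it leaves an embedded hexagon. This hexagon is either convex or of the form $\P(A,B)$ in~\eqref{eq:five}, and both types contain a zigzag. So Proposition~\ref{p:zigzag} applies. The disks have weight $3$.
\end{proof}

\subsection{Tori and annuli with total curvature $-8\pi$}
The next two propositions prove Theorem~\ref{Th:3}.

\begin{prop}
Let $\pi/3<\alpha<\pi/2$ and put $p_1=e^{-i\alpha}$, $p_2=1$, $p_3=e^{i\alpha}$ and $p_{k+3}=-p_k$. Then the pair $(A,B)$ of~\eqref{eq:five} is spanned by a surface of genus one and total curvature $-8\pi$.
\end{prop}

The polygon $\P(A,B)$ is the asymptotic boundary of a twisted-Scherk disk of Pyo and Rodr\'iguez~\cite{PR}.

\begin{proof}
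The values of $\frac18e^{L/2}$ are $\sin^2\frac\alpha2$ for $A$ and $B$, $\cos\alpha\,\sin^2\frac\alpha2$ for $G_0$ and $G_1$, and $\cos^2\alpha$ for $D$. Since $\alpha>\pi/3$, we have $S=\{G_0,G_1,D\}$. The paths of size $4$ have the following intermediate terms:
\begin{itemize}
\item $(D)$, one path with $k=1$;
\item $(G_i,G_{1-i})$, $(G_i,D)$ and $(D,G_i)$, six paths with $k=2$;
\item $(G_i,D,G_j)$, four paths with $k=3$.
\end{itemize}
Thus $N_4=-1+6-4=1$. Theorem~\ref{th:chain} gives $\sigma$-invariant surfaces of total weight $4$. Their weights are even by~\eqref{eq:weight}. So either there is a single surface of weight $4$, or there is one of weight $2$ spanning $(A,A)$ or $(B,B)$.

A surface of the second kind has three planar ends and Euler characteristic $1$, so it is disconnected. As it is not flat, it consists of a vertical plane and a component with two ends. By $\sigma$-invariance, the plane lies over the diameter $36$ or $14$. The other component then has an end on each side of this plane, which contradicts embeddedness.

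Hence a surface of weight $4$ spans $(A,B)$. It has one end and Euler characteristic $-1$, so its genus is one.
\end{proof}

\begin{prop}
Let $p_1=e^{i\beta}$, $p_2=ie^{-i\beta}$ and $p_{k+2}=ip_k$, with $\beta>0$ small. Then the matchings $A=\{12,38,47,56\}$ and $B=\{16,25,34,78\}$ are spanned by an annulus with two Scherk-type ends and total curvature $-8\pi$.
\end{prop}

\begin{proof}
The rotation by $\pi/2$ takes $A$ to $B$, so $L(A)=L(B)$. For small $\beta$, every matching that contains one of the short geodesics $23,45,67,81$ lies in $S$. The only other matching besides $A$ and $B$ is $G=\{12,34,56,78\}$. It also lies in $S$, since $|p_3-p_4|\,|p_7-p_8|<|p_3-p_8|\,|p_4-p_7|$.

Regard $Z$ as a bilinear form $\langle\cdot,\cdot\rangle$ on the span of the matchings over $\mathbb Q((q))$. Then~\eqref{eq:schur} is the product of the projections of $A$ and $B$ onto $S^\perp$. For a short geodesic $ik$, let $e_{ik}$ be the Temperley--Lieb operator. It multiplies a matching containing $ik$ by $q^{-1}$. In any other matching, it joins $p_i$ to $p_k$ and joins their former partners to each other.

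The four operators $qe_{ik}$ are commuting self-adjoint idempotents. So $\Pi=\prod(1-qe_{ik})$ is the orthogonal projection that annihilates exactly the span of the matchings containing a short geodesic. Expanding the product and counting loops gives
\[
\langle\Pi A,B\rangle=q^2-q^4,\qquad
\langle\Pi A,G\rangle=\langle\Pi B,G\rangle=q(1-q^2)^2,\qquad
\langle\Pi G,G\rangle=1-4q^2+O(q^4).
\]
The series~\eqref{eq:schur} is therefore
\[
q^2-q^4-\frac{q^2(1-q^2)^4}{1-4q^2+O(q^4)}=-q^4+O(q^6).
\]
By Theorem~\ref{Th:1}, a surface $M$ of weight at most $4$ spans $(A,B)$. Its two ends are asymptotic to the convex quadrilaterals with vertices $p_1,p_2,p_5,p_6$ and $p_3,p_4,p_7,p_8$. In each of them the upper and lower lengths differ, so $M$ is connected by Theorem~\ref{th:ftc}. Since $\chi(M)=4-\ell(M)\geq0$, the surface is an annulus and $\ell(M)=4$.
\end{proof}

\end{document}
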